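\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}

\title{Drawings of General Graphs Up to Triangle Flips:\\ The Exact Range of Gioan's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A triangle flip modifies a simple drawing of a graph by pushing one edge of a triangular cell over the crossing of the other two. It preserves the extended rotation system (ERS), which records the cyclic order of the edges around every vertex and every crossing. Call $G$ a \emph{Gioan graph} if, conversely, any two simple drawings of $G$ on the sphere with the same ERS are connected by triangle flips. Complete graphs have this property by Gioan's Theorem. Aichholzer et al.\ (SoCG 2023) proved it for complete multipartite graphs and asked for a characterization of all Gioan graphs.

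We give this characterization. A connected graph is a Gioan graph if and only if, for each edge, at most one vertex is adjacent to neither of its endpoints. The only disconnected Gioan graphs consist of isolated vertices together with a star, two independent edges, or nothing.

The proof rests on a criterion that needs no assumption on the graph: two connected simple drawings on the sphere are related by triangle flips if and only if their subdrawings on every set of at most three edges are. The criterion also holds for cellular drawings on every closed oriented surface.
\end{abstract}

\section{Introduction}\label{sec:intro}

Gioan's Theorem says that a simple drawing of $K_n$ on the sphere is determined by its crossing pairs of edges, up to homeomorphisms and \emph{triangle flips}. Such a flip takes a triangular cell bounded by three pairwise crossing edges and pushes one of them over the crossing of the other two. The theorem was announced by Gioan~\cite{G05} in 2005. Complete proofs are due to Arroyo, McQuillan, Richter, and Salazar~\cite{AMRS}, Schaefer~\cite{S}, and Gioan~\cite{G22}. Schaefer's proof also covers $K_n$ minus a non-perfect matching.

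For other graphs the crossing pairs carry too little information. Flips also preserve the \emph{extended rotation system} (ERS), that is, the cyclic orders of the edges around all vertices and crossings. We call two drawings \emph{flip-equivalent} if a sequence of triangle flips turns one into the other, and we call $G$ a \emph{Gioan graph} if any two simple drawings of $G$ on the sphere with the same ERS are flip-equivalent. Aichholzer, Chiu, Hoang, Hoffmann, Kyn\v{c}l, Maus, Vogtenhuber, and Weinberger~\cite{A+} proved that all complete multipartite graphs are Gioan graphs. To our knowledge this is the most general result so far. They also showed that the property is fragile: it fails for $K_n$ minus a $4$-cycle ($n\ge5$), and for $K_{r,s}$ minus two edges or plus one edge ($r,s\geq4$). Their first open question asks for a characterization of all Gioan graphs.

Our main result answers this question. We say that an edge $vw$ \emph{misses} a vertex $x\notin\{v,w\}$ if $x$ is adjacent to neither $v$ nor $w$. A graph is complete multipartite precisely if no edge misses any vertex~\cite[Lemma~4]{A+}. It turns out that each edge may miss one vertex, but not two.

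\begin{theorem}\label{thm:main}
A graph $G$ is a Gioan graph if and only if
\begin{enumerate}
\item[(i)] $G$ has no isolated vertex and every edge of $G$ misses at most one vertex, or
\item[(ii)] deleting the isolated vertices of $G$ leaves a star, the graph $2K_2$, or nothing.
\end{enumerate}
\end{theorem}

Case (ii) collects trivial exceptions. Case (i) consists of the graphs with no isolated vertex and no induced $2K_2$ or $K_2+2K_1$. In particular, Gioan graphs can be recognized in polynomial time.

The class is much larger than that of complete multipartite graphs. It contains every complete multipartite graph minus one edge, as well as $C_5$ and the triangular prism. If an edge misses two vertices, then the complement contains a $4$-cycle. Hence we may delete from $K_n$ \emph{any} set of edges that contains no $4$-cycle, as long as no vertex becomes isolated. Since such sets can have $\Omega(n^{3/2})$ edges~\cite{ERS}, there are $2^{\Omega(n^{3/2})}$ Gioan graphs on $n$ labeled vertices, compared with at most $n^n$ complete multipartite ones.

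The two proofs in~\cite{A+} use a crossing-free spanning tree and a Carath\'eodory-type theorem, respectively. Neither tool is available here: $C_5$ drawn as a pentagram has no crossing-free spanning tree, and the Carath\'eodory-type theorem fails for $K_{r,s}$ minus one edge~\cite[Theorem~3]{A+}. Instead, we determine when two drawings of an arbitrary graph are flip-equivalent. A drawing is \emph{cellular} if all its cells are open disks. On the sphere this just means that the drawing is connected, which holds for every drawing of a connected graph. The remaining terms are defined in Section~\ref{sec:def}.

\begin{theorem}[Three-edge criterion]\label{thm:three}
Let $D$ and $D'$ be cellular simple drawings of a graph on a closed oriented surface. The following are equivalent.
\begin{enumerate}
\item[(a)] $D$ and $D'$ are flip-equivalent.
\item[(b)] For every set of at most three edges, the subdrawings of $D$ and $D'$ on these edges are flip-equivalent.
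\item[(c)] $D$ and $D'$ have the same ERS, and whenever two edges $f,g$ cross an edge $e$ in different orders in $D$ and $D'$, the edges $e,f,g$ span a crossing triangle in $D$ and the order differs along each of the three.
\end{enumerate}
\end{theorem}

The second question in~\cite{A+} asks for which graphs a Gioan-type theorem holds under further, obviously necessary conditions. By Theorem~\ref{thm:three}, the necessary conditions that are visible on three edges suffice for all connected graphs. The particular condition suggested there, that non-crossing edges are crossed in the same order, does not suffice even for a path (Section~\ref{ssec:sharp}).

\paragraph{Number of triangle flips.}
Our proof is constructive. It connects flip-equivalent cellular drawings with $m$ edges by $O(m^6)$ flips. Thus the polynomial bound of~\cite{A+}, which is $O(n^{16})$ for complete multipartite graphs on $n$ vertices, extends to all Gioan graphs in the form $O(n^{12})$. We have not tried to optimize this exponent.

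\paragraph{Related work.}
The prototype of all these statements is Ringel's theorem on pseudoline arrangements~\cite{R}. Local moves between curves on surfaces have also been studied extensively, for instance by Hass and Scott~\cite{HS}. There the homotopy classes of the curves are given, whereas we start from combinatorial data alone. For complete multipartite graphs, Aichholzer, Vogtenhuber, and Weinberger~\cite{AVW} determined which of the usual notions of isomorphism of drawings imply each other.

We take from~\cite{AMRS,A+} the plan of correcting a drawing one edge at a time. We also use the way in which~\cite{A+}, building on Snoeyink and Hershberger~\cite{SH}, sweeps edges out of a triangle (Lemma~\ref{lem:clear}). The construction in Lemma~\ref{lem:bowtie} is a version of their example for $K_n$ minus a $4$-cycle. Lemmas~\ref{lem:empty} and~\ref{lem:adjacent} have counterparts for complete bipartite and multipartite graphs in~\cite[Lemmas~14 and~6]{A+}. The main new ingredients are a proof of Lemma~\ref{lem:empty} that uses no adjacencies of the graph, and the parity argument of Section~\ref{sec:main}. We do not assume any earlier version of Gioan's Theorem.

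\paragraph{Outline.}
Section~\ref{sec:def} fixes the terminology, and Section~\ref{sec:three} proves Theorem~\ref{thm:three}. The necessity of the condition in Theorem~\ref{thm:main} is shown in Section~\ref{sec:necessary} and its sufficiency in Section~\ref{sec:main}. We count flips in Section~\ref{sec:count} and close with open questions in Section~\ref{sec:conclusion}.

\section{Definitions and preliminaries}\label{sec:def}

Graphs are finite, simple, and labeled. Two edges are \emph{adjacent} if they share an endpoint and \emph{independent} otherwise.

\paragraph{Simple drawings.}
We draw graphs on a closed connected oriented surface. In Sections~\ref{ssec:sharp}, \ref{sec:necessary}, and~\ref{sec:main} this surface is the sphere, and drawings described in the plane are regarded as drawings on the sphere. In a \emph{simple drawing}, vertices are distinct points and edges are simple arcs that contain no vertex in their interior. Two edges share at most one point, which is a common endpoint or a proper crossing, and no three edges pass through the same crossing. The \emph{cells} are the components of the complement of the drawing. The \emph{subdrawing} on a set of edges consists of these edges and their endpoints.

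\paragraph{Extended rotation systems and strong isomorphism.}
The ERS of a drawing specifies the clockwise cyclic order of the edges at each vertex, the pairs of edges that cross, and the clockwise cyclic order of the four ends at each crossing. If the edges are oriented, the last item tells us whether an edge $f$ crosses an edge $e$ from left to right or from right to left.

Two drawings are \emph{strongly isomorphic} if an orientation-preserving homeomorphism of the surface maps one to the other, respecting the labels. We do not distinguish strongly isomorphic drawings. A cellular embedding of a graph is determined by its rotation system~\cite[Section~3.2]{MT}. Turning crossings into vertices gives the following standard fact; see also~\cite{K}.

\begin{observation}\label{obs:iso}
Two cellular simple drawings of a graph with the same ERS and the same order of crossings along every edge are strongly isomorphic.
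\end{observation}

\paragraph{Crossing triangles.}
Let $e,f,g$ cross pairwise. Each of them consists of a \emph{middle part}, between its crossings with the other two, and two \emph{end pieces}. The middle parts form a simple closed curve. If this curve bounds an open disk $T$ that is disjoint from $e\cup f\cup g$, then $T$ is the \emph{crossing triangle spanned by $e,f,g$}. It is unique, as the end pieces lie on the other side of the curve. The middle parts are its \emph{sides} and the three crossings are its \emph{corners}. At each corner, $T$ occupies one of the four angles. Therefore
\begin{equation}\label{eq:side}
\text{the sides of $T$ on $f$ and on $g$ both leave $e$ toward the side of $e$ on which $T$ lies.}
\end{equation}

A crossing triangle may contain other parts of the drawing. A \emph{chord} of $T$ is an edge that meets $T$ but has no endpoint in $T$. A chord crosses $\partial T$ an even number of times and each side at most once, so it crosses exactly two sides. It \emph{cuts off} from $T$ a smaller crossing triangle, spanned by the chord and the edges of these two sides. A crossing triangle with no vertex inside and no chord is a cell.

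\paragraph{Triangle flips.}
If a crossing triangle is a cell, a \emph{triangle flip} redraws one of its three edges, in a small neighborhood of the triangle, so that it passes the opposite corner on the other side. Up to strong isomorphism it does not matter which edge is redrawn. The following properties are immediate.

\begin{observation}\label{obs:flip}
A flip preserves the ERS and cellularity, and its three edges span a crossing triangle again afterwards. Along each of them it exchanges the crossings with the other two, and it changes no other crossing order. It acts as a flip on every subdrawing that contains the three edges, and as an isotopy on every other subdrawing.
\end{observation}

\paragraph{Inversions.}
Let $D$ and $D'$ have the same ERS. Two edges that cross $e$ are \emph{inverted along $e$} if they cross $e$ in different orders in $D$ and $D'$. Comparing two linear orders gives the following.

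\begin{observation}\label{obs:trans}
Suppose that $f,h,g$ cross $e$ in this order in $D$. If $f,g$ are inverted along $e$, then so is at least one of the pairs $f,h$ and $h,g$. If both of these pairs are inverted along $e$, then so are $f,g$.
\end{observation}

We call $D$ \emph{compatible} with $D'$ if condition (c) of Theorem~\ref{thm:three} holds. In that case, if $f,g$ are inverted along $e$, we call $\{e,f,g\}$ an \emph{inverted triple}, and the crossing triangle that it spans in $D$ an \emph{inverted triangle}. By (c), it does not matter which edge of the triple plays the role of $e$. By Observation~\ref{obs:flip}, a flip in $D$ preserves compatibility: it changes whether its own triple is inverted and affects no other triple.

\section{A three-edge criterion for all graphs}\label{sec:three}

\subsection{Inverted triangles contain no vertices}

In the next two lemmas, all crossing orders and triangles refer to $D$.

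\begin{lemma}\label{lem:noexit}
Let $D$ be compatible with $D'$, and let $T$ be an inverted triangle. Then no edge with an endpoint in $T$ crosses $\partial T$.
\end{lemma}

\begin{proof}
Let $e,f,g$ span $T$. Suppose that an edge $h$ starts at a vertex $z\in T$ and first meets $\partial T$ on $e$. Thus, starting from $z$, the edge $h$ crosses $e$ before any crossing with $f$ or $g$. The order along $e$ is $f,h,g$. By Observation~\ref{obs:trans} and symmetry, we may assume that $\{e,f,h\}$ is inverted. Let $T_1$ be its triangle.

The side of $T_1$ on $h$ leads from $e$ away from $z$, so it leaves $e$ on the side opposite to $T$. By~\eqref{eq:side}, so does the side of $T_1$ on $f$. We have shown:
\begin{equation}\label{eq:hef}
\text{if $\{e,f,h\}$ is inverted, then the order along $f$ is $h,e,g$.}
\end{equation}
The same argument applies with $f$ and $g$ exchanged.

By~\eqref{eq:hef} and Observation~\ref{obs:trans}, applied along $f$, the triple $\{f,g,h\}$ is inverted as well. Let $T_2$ be its triangle. The sides of $T$ and $T_1$ on $e$ leave $f$ in the same direction, so $T$ and $T_1$ lie on the same side of $f$. There are two cases.

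\smallskip\noindent\textbf{Case 1: $T_2$ also lies on this side of $f$.}
By~\eqref{eq:hef}, the crossing $e\cap f$ is an interior point of a side of $T_2$. Hence the part of $e$ from $f$ to $h$ starts into $T_2$. Its interior meets none of $f,g,h$, so it ends on the side of $T_2$ on $h$. This means that $e$ lies between $f$ and $g$ along $h$. But $e$ comes first among the three, a contradiction.

\smallskip\noindent\textbf{Case 2: $T_2$ lies on the other side of $f$.}
By~\eqref{eq:side}, the sides of $T$ and $T_2$ on $g$ leave $f$ in opposite directions, and so do the sides of $T_1$ and $T_2$ on $h$. Hence the order along $g$ is $e,f,h$, and the order along $h$ is $e,f,g$. Observation~\ref{obs:trans}, applied along $h$, shows that $\{e,g,h\}$ is inverted. Now~\eqref{eq:hef}, with $f$ and $g$ exchanged, says that $e$ lies between $h$ and $f$ along $g$. This contradicts the order $e,f,h$.
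\end{proof}

\begin{lemma}\label{lem:empty}
If $D$ is connected and compatible with $D'$, then no inverted triangle contains a vertex.
\end{lemma}

\begin{proof}
Suppose that the inverted triangle $T$, spanned by $e,f,g$, contains a vertex. By Lemma~\ref{lem:noexit}, every edge with an endpoint in $T$ lies entirely in $T$. Since $D$ is connected, one such edge $k$ crosses an edge $h$ that has no endpoint in $T$. Then $h$ is a chord of $T$, and we may assume that it crosses the sides on $e$ and $f$. Along $h$, the edge $k$ lies between $e$ and $f$.

The edge $k$ crosses none of $e,f,g$. By compatibility, it is not inverted with any of them along $h$. Observation~\ref{obs:trans} therefore yields:
\begin{equation}\label{eq:sep}
\text{two of $e,f,g$ that are separated by $k$ along $h$ are not inverted along $h$.}
\end{equation}
In particular, $\{e,f,h\}$ is not inverted. The order along $e$ is $f,h,g$, and the order along $f$ is $e,h,g$. So Observation~\ref{obs:trans} shows that both $\{e,g,h\}$ and $\{f,g,h\}$ are inverted. Thus $g$ crosses $h$ and is inverted along $h$ with both $e$ and $f$. But $k$ separates $g$ from one of them, contrary to~\eqref{eq:sep}.
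\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}\label{ssec:three}

We first show how to clear a triangle. The procedure follows~\cite{A+}, and we include a proof for completeness.

\begin{lemma}\label{lem:clear}
Let $T$ be a crossing triangle that contains no vertex and has $k$ chords. Then $T$ can be turned into a cell by $O(k^3)$ flips, each of which redraws one of these chords.
\end{lemma}

\begin{proof}
It suffices to move one chord out of $T$ by $O(k^2)$ flips that redraw only this chord. Choose two sides of $T$ that are joined by a chord, and let $e$ and $f$ be their edges. Among the chords joining them, let $h$ be the one that crosses $e$ closest to the corner $e\cap f$. Let $R$ be the triangle that $h$ cuts off. By the choice of $h$, the triangle $R$ has the following property:
\begin{quote}
$(*)$ it has a side on $h$, and all its chords cross this side.
\end{quote}

We claim that every crossing triangle with property $(*)$ and without vertices contains a crossing triangle that is a cell and has a side on $h$. If there is no chord, this is clear. Otherwise, some side not on $h$ is crossed. Take the chord that crosses this side closest to $h$. It cuts off a triangle with one side on $h$ and a second side that is uncrossed. This triangle has property $(*)$ and fewer chords, so the claim follows by induction.

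As long as $R$ is not a cell, we take such a cell in $R$ and push $h$ over its opposite corner. This corner is a crossing in the closure of $R$ other than $e\cap f$. The triangle $R$ spanned by $e,f,h$ shrinks and keeps property $(*)$. The number of crossings that lie in its closure but not on $h$ drops by one. After $O(k^2)$ flips, $R$ is a cell, and pushing $h$ over $e\cap f$ moves $h$ out of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The implication (a)$\Rightarrow$(b) follows from Observation~\ref{obs:flip}.

Assume (b). The crossings and their rotations are determined by pairs of edges, and the rotation at a vertex is determined by triples of edges. So $D$ and $D'$ have the same ERS. If $f,g$ are inverted along $e$, then the two subdrawings on $e,f,g$ are related by an odd number of flips. Hence $e,f,g$ span a crossing triangle in $D$, and all three orders differ. This is (c).

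Now assume (c). We perform flips in $D$, so $D$ remains cellular and compatible with $D'$ throughout. Cellular drawings are connected, so by Lemma~\ref{lem:empty} inverted triangles never contain vertices. Enumerate the edges as $e_1,\dots,e_m$ and put $E_i=\{e_1,\dots,e_i\}$. For $i=1,\dots,m$, we eliminate all inverted triples in $E_i$. At the end, Observation~\ref{obs:iso} gives (a).

Suppose that $E_{i-1}$ contains no inverted triple but $E_i$ does, and write $e=e_i$. We claim that for $f,g,h\in E_{i-1}$:
\begin{equation}\label{eq:down}
\text{if $\{e,f,g\}$ is inverted and $h$ crosses $f$ between $e$ and $g$, then $\{e,f,h\}$ is inverted.}
\end{equation}
Indeed, $\{f,g,h\}\subseteq E_{i-1}$ is not inverted, so this follows from Observation~\ref{obs:trans} along $f$.

Call an inverted triangle spanned by $e$ and two edges of $E_{i-1}$ \emph{good} if one of its two sides not on $e$ is crossed by no edge of $E_{i-1}$. A good triangle exists: take any inverted triple $\{e,f,g\}\subseteq E_i$ and, using~\eqref{eq:down}, replace $g$ by the first edge of $E_{i-1}$ that crosses $f$ on the way from $e$ to $g$.

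Let $T$ be a good triangle that is minimal under inclusion. Say $T$ is spanned by $e,f,g$, and its side on $f$ is not crossed by $E_{i-1}$. Suppose that $T$ has chords in $E_{i-1}$. They all cross the sides on $e$ and $g$. Let $h$ be the one that crosses $g$ closest to $e$. It cuts off a triangle spanned by $e,g,h$, which is inverted by~\eqref{eq:down} and good by the choice of $h$. This contradicts minimality. Hence all chords of $T$ lie outside $E_i$.

We turn $T$ into a cell by Lemma~\ref{lem:clear}. Each of these flips involves an edge outside $E_i$, so it affects no triple in $E_i$. Then we flip $T$. This removes one inverted triple from $E_i$ and creates none there. Repeating the step eliminates all inverted triples in $E_i$.
\end{proof}

\subsection{Theorem~\ref{thm:three} is tight}\label{ssec:sharp}

The number three cannot be lowered, as the two drawings of $K_{1,3}$ show. Cellularity cannot be dropped, even if three is replaced by a larger constant. To see this, take a long crossing-free cycle and place a disjoint edge on one or the other side of it.

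Finally, condition (c) cannot be weakened to the requirement that the ERS is the same and that only edges which cross each other are inverted. Consider the path $p_5p_2p_1p_4p_3p_6$ in Figure~\ref{fig:path}. Both drawings have the same ERS. The only crossings are among the three pairwise crossing edges $p_1p_4$, $p_2p_5$, and $p_3p_6$, so the weaker requirement holds. But the order differs along $p_3p_6$ and not along $p_1p_4$. Hence the drawings are not flip-equivalent.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.38]
\foreach \dx in {0,14}{
\begin{scope}[shift={(\dx,0)}]
\draw (4,0)--(-2,0)--(0,2)--(0,-4)--(-2,-4);
\foreach \pt in {(4,0),(-2,0),(0,2),(0,-4),(-2,-4)} {\fill \pt circle (0.17);}
\node[right] at (0,2) {$p_1$};
\node[below] at (-2,0) {$p_2$};
\node[left] at (-2,-4) {$p_3$};
\node[right] at (0,-4) {$p_4$};
\node[right] at (4,0) {$p_5$};
\end{scope}}
\draw[very thick,blue] (-2,-4)--(4,2);
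\fill (4,2) circle (0.17);
\node[right] at (4,2) {$p_6$};
\begin{scope}[shift={(14,0)}]
\draw[very thick,blue] (-2,-4)--(-2,-5)--(3,-5)--(3,3)--(-3,3)--(-3,-2)--(1,-2);
\fill (1,-2) circle (0.17);
\node[right] at (1,-2) {$p_6$};
\end{scope}
\end{tikzpicture}
\caption{In both drawings, $p_3p_6$ crosses the vertical edge below the horizontal one, going right, and crosses the horizontal edge to the right of the vertical one, going up. It does so in different orders.}
\label{fig:path}
\end{figure}

\section{The condition in Theorem~\ref{thm:main} is necessary}\label{sec:necessary}

We give two constructions. In each of them, two edges that do not cross each other are inverted along a third edge. By Observation~\ref{obs:flip}, such drawings are not flip-equivalent. The constructions place all vertices of $G$, not just those of a small subgraph.

\begin{lemma}\label{lem:bowtie}
Let the edge $vw$ of $G$ miss two vertices $x$ and $y$. Suppose that, for some further vertex $z$, at least two of $xy,xz,yz$ are edges. Then $G$ is not a Gioan graph.
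\end{lemma}

\begin{proof}
Put $v=(0,-2)$, $w=(0,3)$, $x=(-4,-4)$, and $y=(4,-4)$. Place all other vertices in general position in a tiny disk around $o=(0,0)$. Draw every edge except $vw$ as a straight segment. Since $vw$ misses $x$ and $y$, each of these edges lies in the disk or runs close to one of the segments $ov,ow,ox,oy,xy$. In $D$, draw $vw$ as the polygonal path
\[
v,\ (-6,-2),\ (-6,-5),\ (0,-5),\ (0,-3),\ (6,-3),\ w.
\]
In $D'$, use the mirror image of this path in the vertical axis; see Figure~\ref{fig:bowtie}.

The first path crosses $ox,xy,oy$ in this order, and the second one crosses $oy,xy,ox$. Both leave the triangle $oxy$ when they cross $ox$ or $oy$, and both enter it when they cross $xy$. They meet $ov$ and $ow$ only in their endpoints. So if the disk is small enough, both drawings are simple, and $vw$ crosses exactly the edges incident to $x$ or $y$, in the same directions. At $v$ and at $w$, all other edges leave within a narrow angle that contains neither version of $vw$. Thus $D$ and $D'$ have the same ERS. Any two of $xy,xz,yz$ that are edges are adjacent and inverted along $vw$.
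\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.33]
\foreach \sg/\dx in {1/0,-1/16}{
\begin{scope}[shift={(\dx,0)}]
\draw (0,3)--(0,-2);
\draw (0,0)--(-4,-4)--(4,-4)--cycle;
\draw[very thick,blue,xscale=\sg] (0,-2)--(-6,-2)--(-6,-5)--(0,-5)--(0,-3)--(6,-3)--(0,3);
\filldraw[fill=gray!40] (0,0) circle (0.45);
\foreach \pt in {(0,3),(0,-2),(-4,-4),(4,-4)} {\fill \pt circle (0.2);}
\node[above] at (0,3) {$w$};
\node at (0.8*\sg,-2) {$v$};
\node[left] at (-4,-4) {$x$};
\node[right] at (4,-4) {$y$};
\node at (-1.1*\sg,0.4) {$o$};
\end{scope}}
\end{tikzpicture}
\caption{The drawings in Lemma~\ref{lem:bowtie}. The gray disk contains all other vertices, and each segment that ends there stands for a bundle of edges.}
\label{fig:bowtie}
\end{figure}

\begin{lemma}\label{lem:pendant}
Let the edge $vw$ of $G$ miss two non-isolated vertices $x$ and $y$ that are not adjacent and have no common neighbor. Then $G$ is not a Gioan graph.
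\end{lemma}

\begin{proof}
Put $v=(-1,0)$, $w=(1,0)$, $x=(0,3)$, and $y=(0,-3)$. Place the neighbors of $x$ in a tiny disk around $a=(0,1)$ and all remaining vertices in a tiny disk around $b=(0,-1)$, in general position. Again draw every edge except $vw$ straight. Each of these edges lies in one of the disks or runs close to one of the segments $va,vb,wa,wb,ab,ax,by$. In $D$, draw $vw$ as the polygonal path
\[
v,\ (-1,2),\ (1,2),\ (1,4),\ (-2,4),\ (-2,-2),\ (1,-2),\ w.
\]
In $D'$, use its mirror image in the horizontal axis; see Figure~\ref{fig:pendant}.

Apart from their endpoints, both paths meet the seven segments only in one crossing with $ax$ and one with $by$, each from left to right. At $v$ and at $w$, both paths leave vertically, outside the angle that contains all other edges. So the drawings are simple and have the same ERS. An edge at $x$ and an edge at $y$ are disjoint and inverted along $vw$.
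\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.45]
\foreach \sg/\dx in {1/0,-1/10}{
\begin{scope}[shift={(\dx,0)}]
\draw (0,3)--(0,-3);
\draw (-1,0)--(0,1)--(1,0)--(0,-1)--cycle;
\draw[very thick,blue,yscale=\sg] (-1,0)--(-1,2)--(1,2)--(1,4)--(-2,4)--(-2,-2)--(1,-2)--(1,0);
\filldraw[fill=gray!40] (0,1) circle (0.28);
\filldraw[fill=gray!40] (0,-1) circle (0.28);
\foreach \pt in {(-1,0),(1,0),(0,3),(0,-3)} {\fill \pt circle (0.14);}
\node at (-1.5,0) {$v$};
\node[right] at (1,0) {$w$};
\node[left] at (0,3) {$x$};
\node[left] at (0,-3) {$y$};
\end{scope}}
\end{tikzpicture}
\caption{The drawings in Lemma~\ref{lem:pendant}. The neighbors of $x$ lie in the upper gray disk, and the remaining vertices lie in the lower one.}
\label{fig:pendant}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}, necessity]
Let $G$ be a Gioan graph that does not satisfy (ii). Let $G_0$ be obtained from $G$ by deleting the isolated vertices.

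Suppose that an edge $vw$ misses two vertices $x,y$ of $G_0$. If $x$ and $y$ are not adjacent, then Lemma~\ref{lem:bowtie} applies if they have a common neighbor, and Lemma~\ref{lem:pendant} applies otherwise. So $xy$ is an edge, and it misses $v$ and $w$. If one of $v,w,x,y$ has a neighbor outside these four vertices, then Lemma~\ref{lem:bowtie} applies, possibly with the roles of $vw$ and $xy$ exchanged. So $vw$ and $xy$ are components of $G_0$. As $G_0\neq 2K_2$, a third component of $G_0$ contains a vertex $x'$, and Lemma~\ref{lem:pendant} applies to $vw$, $x$, and $x'$. Each case contradicts the assumption that $G$ is a Gioan graph. Hence every edge misses at most one vertex of $G_0$. In particular, $G_0$ is connected.

It remains to exclude an isolated vertex $z$. Since $G_0$ is connected and not a star, it has a subgraph $F$ that is a $3$-cycle or a path with three edges. Take a straight-line drawing of $G-z$ in general position in which, if $F$ is a path, its first and last edges cross. The subdrawing on $F$ has two cells, one on each side of a closed curve that contains a whole edge of $F$. Placing $z$ in one or the other gives two drawings of $G$ with the same ERS. Their subdrawings on $F$ and $z$ are not strongly isomorphic. The edges of $F$ do not cross pairwise, so flips change this subdrawing only by isotopies. Thus the two drawings are not flip-equivalent, a contradiction. So (i) holds.
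\end{proof}

\section{A Gioan-type theorem when each edge misses at most one vertex}\label{sec:main}

Throughout Sections~\ref{ssec:parity} and~\ref{ssec:triples}, every edge of $G$ misses at most one vertex, and $D,D'$ are simple drawings of $G$ on the sphere with the same ERS. We call a piece of information \emph{determined} if it is the same in $D$ and $D'$. Our goal is to show that $D$ is compatible with $D'$.

\subsection{A parity lemma}\label{ssec:parity}

Fix an edge $e=vw$. If an edge $f$ crosses $e$ and $u$ is an endpoint of $f$, let $f_u$ be the \emph{half} of $f$ that leads from the crossing to $u$. The side of $e$ on which $f_u$ starts is determined. If $e$ does not miss $u$, choose an edge $h_u$ that joins $u$ to $v$ or $w$, the same edge for both drawings. This edge is adjacent to $e$ and $f$, so it crosses neither.

\begin{lemma}\label{lem:parity}
Let $f$ and $g$ cross $e$. Let $u$ be an endpoint of $f$ but not of $g$, and let $t$ be an endpoint of $g$ but not of $f$, such that $e$ misses neither $u$ nor $t$. Suppose that it is determined whether $f_u$ crosses $h_t$ and whether $g_t$ crosses $h_u$. Then the following are equivalent.
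\begin{enumerate}
\item $f_u$ crosses $g_t$ in exactly one of $D$ and $D'$.
\item $f_u$ and $g_t$ start on the same side of $e$, and $f,g$ are inverted along $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
In either drawing, remove a thin open neighborhood of $e$ from the sphere. This leaves a closed disk $\Omega$. The curves $f_u\cup h_u$ and $g_t\cup h_t$ become two simple arcs in $\Omega$ with four distinct ends on $\partial\Omega$. They meet only in proper crossings, and the number of crossings is odd if and only if their ends alternate on $\partial\Omega$. There are four possible crossings: $h_u$ with $h_t$, $f_u$ with $h_t$, $g_t$ with $h_u$, and $f_u$ with $g_t$. For the first three it is determined whether they occur. So statement~1 holds if and only if the ends alternate in exactly one of the two drawings.

Going around $\partial\Omega$, we meet the edges at $v$, the halves that start on one side of $e$, the edges at $w$, and the halves that start on the other side. The edges at $v$ and at $w$ appear in the order given by the rotations. Hence the cyclic order of the four ends is the same in both drawings unless statement~2 holds. If it does hold, then two consecutive ends that belong to different arcs are exchanged. This changes whether the ends alternate.
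\end{proof}

\subsection{The ERS determines every three edges up to a flip}\label{ssec:triples}

\begin{lemma}\label{lem:adjacent}
Two adjacent edges are not inverted along any edge.
\end{lemma}

\begin{proof}
Let $f=ab$ and $g=ac$ cross $e=vw$. In either drawing, let $e^*$ be the part of $e$ between the two crossings. Then $Z=f_a\cup g_a\cup e^*$ is a simple closed curve and divides the sphere into two regions. At the crossing $e\cap f$, the two pieces that do not belong to $Z$ are $f_b$ and a piece of $e$ leading to $v$ or $w$. Both lie in the region that borders $e^*$ on the side on which $f_b$ starts. The same holds for $g_c$ and the other outer piece of $e$. Note also that the edge $h_b$, if it exists, can meet $Z$ only by crossing $g_a$, and hence at most once. Likewise, $h_c$ can meet $Z$ only by crossing $f_a$.

It is determined which of the following cases applies.

\smallskip\noindent\textbf{Case 1: $f_b$ and $g_c$ start on different sides of $e$.}
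Then $f_b$ and $g_c$ lie in different regions, and so do $v$ and $w$. The edge $e$ misses at most one of $b$ and $c$, so by symmetry we may assume that $h_b=vb$. If $f$ comes before $g$ on the way from $v$ to $w$, then $v$ and $b$ lie in the same region. So $h_b$ does not meet $Z$. It stays in this region and therefore does not cross $g$ at all. If $g$ comes before $f$, then $v$ and $b$ lie in different regions, and $h_b$ crosses $g$. Since it is determined whether $h_b$ crosses $g$, so is the order.

\smallskip\noindent\textbf{Case 2: $f_b$ and $g_c$ start on the same side of $e$.}
Then $v,w,b,c$ all lie in one region. Let $I$ be the other region. It borders $e^*$ on the side of $e$ on which $f_a$ starts, and this side is determined.

Suppose first that $e$ does not miss $a$. The edge $h_a$ is adjacent to $e,f,g$, so it meets $Z$ only in $a$ and avoids $I$. Thus, of the two angles between $f$ and $g$ at $a$, the region $I$ occupies the one that does not contain $h_a$. Orient $Z$ so that it arrives at $a$ along $g$ and leaves along $f$. The rotation at $a$ tells us whether $I$ lies to the left or to the right of $Z$. As we also know on which side of $e$ it lies, the direction in which $Z$ traverses $e$ is determined. Since $Z$ runs through $e^*$ from $f$ to $g$, the order is determined.

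Suppose now that $e$ misses $a$. Then it misses neither $b$ nor $c$. The endpoints of $h_b$ lie in the same region, so $h_b$ does not cross $g_a$. Hence $h_b$ crosses $g_c$ if and only if it crosses $g$, which is determined. In the same way it is determined whether $h_c$ crosses $f_b$. The halves $f_b$ and $g_c$ cross in neither drawing. By Lemma~\ref{lem:parity} with $u=b$ and $t=c$, the edges $f$ and $g$ are not inverted along $e$.
\end{proof}

\begin{proposition}\label{prop:compatible}
$D$ is compatible with $D'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:adjacent}, we only need to consider independent edges $f=ab$ and $g=cd$ that cross an edge $e$. Name their endpoints so that $f_a$ and $g_c$ start on the same side of $e$. The edge $e$ misses at most one of $a,b,c,d$. By exchanging the roles of $f$ and $g$, or of the two sides, we may assume that it misses none of $a,b,c$.

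Lemma~\ref{lem:parity} applies to both $(u,t)=(a,c)$ and $(u,t)=(b,c)$. Indeed, suppose that $f$ crosses $h_t$. The edges $e$ and $h_t$ are adjacent, so their order along $f$ is determined by Lemma~\ref{lem:adjacent}. This order tells us which half of $f$ is crossed by $h_t$. The same argument works for $g$ and $h_u$.

If $f$ and $g$ do not cross, then Lemma~\ref{lem:parity} for $(a,c)$ shows that they are not inverted along $e$. So assume that $e,f,g$ cross pairwise. We calculate modulo $2$. Let $\delta_e=1$ if $f,g$ are inverted along $e$, and $\delta_e=0$ otherwise. Define $\delta_f$ and $\delta_g$ in the same way. In $D$, let $p=1$ if the crossing $f\cap g$ lies on $f_a$, and $p=0$ if it lies on $f_b$. Let $q=1$ if it lies on $g_c$, and $q=0$ if it lies on $g_d$. The corresponding values in $D'$ are $p'=p+\delta_f$ and $q'=q+\delta_g$. Lemma~\ref{lem:parity} for $(a,c)$ and for $(b,c)$ gives
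\begin{align}
pq+p'q'&=\delta_e,\label{eq:ac}\\
(1+p)q+(1+p')q'&=0.\label{eq:bc}
\end{align}
The sum of these equations is $q+q'=\delta_e$, that is, $\delta_g=\delta_e$. Moreover, if $\delta_f=\delta_g=1$, then~\eqref{eq:bc} becomes $(1+p)q+p(1+q)=0$, that is, $p=q$. We restate these conclusions in a form that does not depend on how $f$ and $g$ were named.
\begin{enumerate}
\item[(A)] $\delta_e$ equals at least one of $\delta_f$ and $\delta_g$.
\item[(B)] If $\delta_f=\delta_g=1$, then the middle parts of $f$ and $g$ in $D$ start on the same side of $e$.
\end{enumerate}

Each of the three edges misses at most one vertex, so (A) and (B) hold with any of them in the role of $e$. Among three bits that are not all equal, one differs from both others. Hence (A) implies $\delta_e=\delta_f=\delta_g$.

If the common value is $0$, there is nothing to prove. Otherwise all three orders differ, and we must show that $e,f,g$ span a crossing triangle in $D$. Consider the simple closed curve formed by the three middle parts. The two end pieces at $e\cap f$ lie in the region that borders the middle part of $e$ on the side opposite to the one on which the middle part of $f$ starts. The analogous statement holds at $e\cap g$. By (B), these four end pieces lie in the same region. By (B) with $f$ in the role of $e$, the two end pieces at $f\cap g$ lie there too. So the other region is an open disk disjoint from $e\cup f\cup g$, as required.
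\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}, sufficiency]
Let $D$ and $D'$ be simple drawings of $G$ on the sphere with the same ERS.

Suppose that (i) holds. Every component of $G$ has at least two vertices, and an edge misses all vertices of the other components. Hence $G$ is connected, and both drawings are cellular. They satisfy condition (c) of Theorem~\ref{thm:three} by Proposition~\ref{prop:compatible}, so they are flip-equivalent.

Suppose that (ii) holds. A simple drawing of a star has no crossings and is determined by the rotation at its center. A simple drawing of $2K_2$ consists of two disjoint arcs, or of two arcs that cross once with a prescribed rotation. So, without their isolated vertices, $D$ and $D'$ are strongly isomorphic and have a single cell. Within this cell, the isolated vertices can be moved to any given distinct positions by an isotopy. Thus $D$ and $D'$ are strongly isomorphic.
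\end{proof}

\section{On the number of triangle flips}\label{sec:count}

\begin{corollary}\label{cor:count}
Two flip-equivalent cellular simple drawings of a graph with $m$ edges are connected by $O(m^6)$ flips. In particular, two simple drawings of an $n$-vertex Gioan graph on the sphere with the same ERS are connected by $O(n^{12})$ flips.
\end{corollary}

\begin{proof}
In the proof of Theorem~\ref{thm:three}, the phase for $e_i$ has at most $\binom{i-1}{2}$ steps, since each step removes an inverted triple in $E_i$ that contains $e_i$. This gives at most $\binom m3$ steps in total. By Lemma~\ref{lem:clear}, each step takes $O(m^3)$ flips. In case (i) of Theorem~\ref{thm:main} all drawings are cellular and $m=O(n^2)$, and in case (ii) no flip is needed.
\end{proof}

On the sphere, every step of the procedure can be carried out in polynomial time from the ERS and the crossing orders. To decide whether two connected drawings are flip-equivalent, no flips are needed at all: by Theorem~\ref{thm:three}, it is enough to compare $O(m^3)$ subdrawings of constant size.

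\section{Conclusion \& open questions}\label{sec:conclusion}

Theorem~\ref{thm:main} lists all graphs whose simple drawings on the sphere are determined by the ERS up to triangle flips. For the other connected graphs, Theorem~\ref{thm:three} identifies the missing information, all of which is contained in triples of edges.

One can also ask about hypotheses between these two. The path in Section~\ref{ssec:sharp} shows that the following part of the second question of~\cite{A+} has a nontrivial answer, which we do not know.

\begin{question}
For which graphs are two simple drawings flip-equivalent whenever they have the same ERS and every edge crosses every two non-crossing edges in the same order in both?
\end{question}

In the other direction, Gioan's original theorem assumes less than equal ERSs; see~\cite{S,AVW} for related results on other graphs.

\begin{question}
For which graphs do the crossing pairs of edges alone determine a simple drawing up to triangle flips and reflection?
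\end{question}

Finally, Theorem~\ref{thm:three} holds on all closed oriented surfaces, while Section~\ref{sec:main} depends on the Jordan curve theorem.

\begin{question}
For which graphs does the ERS determine a cellular simple drawing on a given surface of positive genus up to triangle flips?
\end{question}

\end{document}
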